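# The dimension threshold for binary subspace coverings with multiplicities

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $f(n,k,d)$ be the least number of affine subspaces of codimension $d$ that cover every nonzero point of $\mathbb F_2^n$ at least $k$ times and the origin at most $k-1$ times. Bishnoi, Boyadzhiyska, Das and Mészáros proved, for $k\ge2$, that $f(n,k,d)=n+2^dk-d-2$ when $n>2^{2^dk-k-d+1}$. We show that for $k\ge4$ the true threshold is $\Theta(2^dk)$, with absolute implied constants. For hyperplanes, $n\ge 2k+\log_2k$ suffices. We also determine $f(n,k,d)$ to within $3$ whenever $n\ge d+10k$, and find new infinite families of exact values.

## 1. Introduction

A *$(k,d)$-cover* of $\mathbb F_2^n$ is a multiset of affine subspaces of codimension $d$ that covers each nonzero point at least $k$ times and the origin at most $k-1$ times. Its least possible size is $f(n,k,d)$. Jamison [4] proved $f(n,1,d)=n+2^d-d-1$.

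Throughout, $k\ge2$, $n\ge d\ge1$, and logarithms are binary. Put
$$\nu=n-d,\qquad \delta=\nu+2^dk-1-f(n,k,d).$$
Thus $\delta=1$ means
$$f(n,k,d)=n+2^dk-d-2. \tag{1}$$
Let $n_0(k,d)\ge d$ be least such that (1) holds for all $n\ge n_0(k,d)$.

### Previous results

Bishnoi, Boyadzhiyska, Das and Mészáros [1, Theorem 1.2 and Lemma 3.1] determined $f$ for $k\ge 2^{\nu-1}$ and proved the following.

* **(A)** Always $\delta\ge1$.
* **(B)** If $n>2^{2^dk-k-d+1}$, then $\delta=1$.
* **(C)** If $\nu\ge\lfloor\log k\rfloor+1$, then $\delta\le\lfloor\log k\rfloor$.

They also showed $n_0(k,1)\ge k+1$ for $k\ge4$, and asked whether equality holds for all $k\ge12$ [1, Question 4.3]. They posed the problems of reducing the exponential bound in (B) and of studying the threshold for $d\ge2$. I know of no later improvement of (B) or (C).

The associated polynomial problem was solved in characteristic zero, for $n\ge2k-3$, by Sauermann and Wigderson [6]. Menezes [5] solved it over every field for $n\ge k-1$. Over $\mathbb F_2$, the least degree of a polynomial of order at least $k$ at all nonzero points and exactly $s<k$ at the origin is $n+2k-2-s_2(k-s-1)$, where $s_2$ is the binary digit sum. Minimising over $s$ gives exactly the bound (C) for $d=1$. So a degree bound alone cannot prove (1) when $k\ge4$.

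### New results

**Theorem 1.** *Formula (1) holds in each of the following cases:*

1. *$d=1$ and $n\ge 2k-3+\lfloor\log(k-1)\rfloor$;*
2. *$d\ge1$ and $n\ge d+5(2^d+6)k$.*

*If $k\ge4$, it fails for $d<n<d+(2^d-1)k$. Hence, for all $k\ge4$ and $d\ge1$,*
$$(2^d-1)k\ \le\ n_0(k,d)-d\ \le\ 5(2^d+6)k .$$

For large $d$, the next theorem describes a long stretch of the transition below the threshold. It replaces the error of order $\log k$ in (A) and (C) by an absolute constant.

**Theorem 2.** *If $\nu\ge10k$, then $\lambda\le\delta\le\lambda+3$, where*
$$\lambda=\left\lfloor\log\min\left\{k,\ 1+\frac{2^dk}{\nu}\right\}\right\rfloor .$$

The lower bounds on $\delta$ come from the following constructions.

**Theorem 3.** *Let $j\ge2$, $k\ge2^j$, and $g=\nu-j+3\ge2$. Then $\delta\ge j$ in each of these cases:*

* *(a) $j=2$ and $g\le(2^d-1)k$;*
* *(b) $j\le d$ and $g\le2^{d-1}\lfloor k/2^{j-2}\rfloor$;*
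* *(c) $g\ge4$ and $k\ge2^j+(g-4)(2^{j-1}-1)$.*

*If moreover $k<2^{j+1}$ and $g\ge4$, then $f(n,k,d)=n+2^dk-d-1-j$.*

For example, $f(n,k,d)=n+2^dk-d-3$ whenever $4\le k\le7$ and $3\le\nu<(2^d-1)k$.

Finally, the question of [1], as posed, has a negative answer.

**Proposition 4.** *We have $f(13,12,1)\le33$, and so $n_0(12,1)\ge14$.*

The constants in Theorems 1 and 2 are not optimised. Whether $n_0(k,1)=k+1$ for all sufficiently large $k$ remains open.

### Method

The guiding example comes from coding theory. A binary code meeting the Griesmer bound with distance divisible by $4$ has all weights divisible by $4$ (Dodunekov–Manev [2]; see also Ward [8]). It is therefore self-orthogonal and has rate at most $1/2$.

We show that a cover smaller than (1) satisfies a polynomial identity (§2) that serves as a substitute for self-orthogonality. For hyperplanes, one differentiation of this identity finishes the proof (§3). For general $d$, the identity forces a certain matrix of rational functions to have small rank to high order at $0$, although its rank at infinity is nearly full (§4). We compare these two facts in §5. The constructions are in §6.

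Beyond (A) and (C), we use only standard algebra and, for Proposition 4, the Golay code. In particular we use the Moore determinant [3, §1.3]: in characteristic two, $\det\big(X_p^{2^a}\big)_{0\le a<h,\,1\le p\le h}$ is the product of all nontrivial $\mathbb F_2$-linear combinations of $X_1,\dots,X_h$.

## 2. An identity satisfied by small covers

In §§2–5 we assume $k\le2^{\nu+1}$, which holds in both cases of Theorem 1 and in Theorem 2. We fix an integer $j\ge2$ and a $(k,d)$-cover of size
$$m\le\nu+2^dk-1-j,$$
covering the origin exactly $s<k$ times. Put
$$D=2^{d-1},\qquad J=d+j-1,\qquad Q=2^{J-1}.$$

Replace each member $S$ of the cover by the $2^d-1$ affine hyperplanes containing it. Their normal vectors are the nonzero elements of a $d$-dimensional space $W_S\le\mathbb F_2^n$. A point of $S$ lies on all $2D-1$ of these hyperplanes, and any other point lies on $D-1$ of them.

We obtain $M=(2^d-1)m$ hyperplanes $u_i\cdot x=\epsilon_i$, for $1\le i\le M$. They cover each nonzero point at least $K$ times and the origin exactly $K-T$ times, where
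$$K=(D-1)m+Dk,\qquad T=D(k-s).$$
Since $M-2K=m-2^dk$, we have
$$M\le n+2K-2-J,\qquad 1\le T\le Dk\le2^n. \tag{2}$$

Let $\Theta(X)=X+X^2+X^4+\cdots\in\mathbb F_2[[X]]$. This is the Catalan series modulo $2$; Catalan numbers also govern the polynomial problem in [5, 6]. The series $\Theta$ is additive, and
$$\Theta(X)^2+\Theta(X)=X,\qquad \Theta(X+X^2)=X,\qquad \frac1{1+\Theta(X)}=\sum_{a\ge0}X^{2^a-1}.$$
For variables $y=(y_1,\dots,y_n)$, define
$$R(y)=\prod_{\epsilon_i=1}\big(1+\Theta(u_i\cdot y)\big)\prod_{\epsilon_i=0}\big(1+\Theta(u_i\cdot y)\big)^{-1}=\sum_{c\ge0}R_c(y),$$
where $R_c$ is a homogeneous polynomial of degree $c$. Thus $R_0=1$. Put $R_c=0$ for $c<0$.

**Lemma 5.** *There is a positive multiple $b$ of $Q$ with $b<T$ and $R_b=0$.*

*Proof.* Let $P(x)=\prod_i(u_i\cdot x+\epsilon_i)$, and let $q\in\mathbb F_2[x]$ have degree at most $J-1$. The polynomial $\sum_{v\in\mathbb F_2^n}(Pq)(x+v)$ is obtained from $Pq$ by applying $n$ difference operators. By (2), its degree is at most $M+J-1-n\le2K-3$. It is invariant under translation by $\mathbb F_2^n$, so it is a polynomial in the $x_p^2+x_p$:
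$$\sum_{v}(Pq)(x+v)=\Psi(x_1^2+x_1,\dots,x_n^2+x_n),\qquad\deg\Psi\le K-2.$$

Substitute $x=\Theta(y)$, coordinatewise. The right side becomes $\Psi(y)$. On the left, each term with $v\ne0$ has order at least $K$. Hence the degree $K-1$ part of $(Pq)(\Theta(y))$ is zero.

Since $\Theta(X)=X/(1+\Theta(X))$, we have
$$P(\Theta(y))=R(y)\prod_{\epsilon_i=0}(u_i\cdot y),$$
and the last product is a nonzero form of degree $K-T$. So the degree $T-1$ part of $R(y)q(\Theta(y))$ is zero. Taking $q=x_{p_1}\cdots x_{p_h}$, with $0\le h\le J-1$ and arbitrary indices, gives
$$\sum_{0\le a_1,\dots,a_h<n}R_{T-1-2^{a_1}-\dots-2^{a_h}}(y)\;y_{p_1}^{2^{a_1}}\cdots y_{p_h}^{2^{a_h}}=0 .$$
Larger values of the $a_i$ do not occur because $T\le2^n$. The Moore matrix $(y_p^{2^a})$ is invertible over $\mathbb F_2(y)$, and so is its $h$-th tensor power. Therefore every $R_{T-1-2^{a_1}-\dots-2^{a_h}}$ is zero.

Take $b=Q\lfloor(T-1)/Q\rfloor$. Then $T-1-b<2^{J-1}$ is a sum of at most $J-1$ powers of two, so $R_b=0$. Finally, $b>0$ because $R_0=1$. ∎

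For a vector $y$ over any field of characteristic two and a variable $\tau$, define
$$\varphi_i=\frac{\tau}{1+\Theta(\tau\,u_i\cdot y)},\qquad 
\Lambda_a=\sum_i(u_i\cdot y)^{2^a-1}u_i,\qquad 
\Omega_a=\sum_i(u_i\cdot y)^{2^{a+1}-2}u_iu_i^{\mathsf T},$$
with $0^0=1$. Then
$$\sum_i\varphi_iu_i=\sum_{a\ge0}\tau^{2^a}\Lambda_a,\qquad
\sum_i\varphi_i^2u_iu_i^{\mathsf T}=\sum_{a\ge0}\tau^{2^{a+1}}\Omega_a. \tag{3}$$

## 3. Hyperplanes: proof of Theorem 1(1)

The argument is in the spirit of Shpilka's bounds for linear spaces on which an elementary symmetric polynomial vanishes [7].

Let $d=1$ and suppose that (1) fails. By (A) we may apply §2 with $j=2$. Then $Q=2$, $T\le k$, and $M=m\le n+2k-4$.

Let $b$ be the least positive even integer with $R_b=0$. Lemma 5 gives $b\le k-1$, and minimality gives $R_{b-2}\ne0$. Put $\ell=\lfloor\log b\rfloor$ and
$$c_a=\frac{R_{b-2^a}}{R_{b-2}}\in\mathbb F_2(y),\qquad \Phi(X)=\sum_{a=0}^{\ell}c_aX^{2^a-1}.$$
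Since $c_1=1$, the polynomial $\Phi$ is not constant.

As $\Theta'=1$, we have $\nabla_y\big(R(\tau y)\big)=R(\tau y)\sum_i\varphi_iu_i$. The coefficient of $\tau^b$ gives
$$\sum_{i=1}^m\Phi(u_i\cdot y)\,u_i=0. \tag{4}$$
The $u_i$ span $\mathbb F_2^n$, since otherwise some nonzero point would lie on exactly the same hyperplanes as the origin. So (4) consists of $n$ independent $\mathbb F_2$-linear relations among the $m$ elements $\Phi(u_i\cdot y)$.

The field generated by these elements and the $c_a$ therefore has transcendence degree at most $m-n+\ell$ over $\mathbb F_2$. Each $u_i\cdot y$ is algebraic over this field, being a root of $\Phi(X)-\Phi(u_i\cdot y)$. Hence so are $y_1,\dots,y_n$, and
$$n\le m-n+\ell\le2k-4+\lfloor\log(k-1)\rfloor .$$
This contradicts the hypothesis. ∎

## 4. Two rank estimates

We return to general $d$ and $j$.

**Lemma 6.** *Let $\mathbb K$ be a field of characteristic two and $y\in\mathbb K^n$. There is a subspace $V\le\mathbb K^n$ of codimension at most $2k-3$ such that the bilinear forms $\Omega_0,\dots,\Omega_{J-2}$ vanish on $V\times V$.*

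*Proof.* Take $b$ from Lemma 5, and let
$$V_0=\{v:\Lambda_a\cdot v=0\text{ whenever }2^a\le b\}.$$
Since $\Omega_a(v,v)=(\Lambda_a\cdot v)^2$, the forms $\Omega_a$ with $2^a\le b$ are alternating on $V_0$. Work modulo $\tau^{b+1}$ and put $\omega=\sum_a\tau^{2^{a+1}}\Omega_a$.

*Step 1: a Pfaffian identity.* Let $v_1,\dots,v_{2h}\in V_0$. Adjoin commuting variables $e_1,\dots,e_{2h}$ with $e_p^2=0$, and put $\eta=\sum_pe_pv_p$. Then $(u_i\cdot\eta)^2=0$. Thus $\Theta(\tau\,u_i\cdot\eta)=\tau\,u_i\cdot\eta$, and $1+\varphi_i\,u_i\cdot\eta$ is its own inverse. It follows that
$$R\big(\tau(y+\eta)\big)=R(\tau y)\prod_i\Big(1+\sum_p\ell_{ip}e_p\Big),\qquad \ell_{ip}=\varphi_i\,u_i\cdot v_p .$$
The coefficient of $e_1\cdots e_{2h}$ in the product is the sum of $\prod_p\ell_{\iota(p),p}$ over all injections $\iota:[2h]\to[M]$. By Möbius inversion over the set partitions $\pi$ of $[2h]$, it equals
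$$\sum_\pi\ \prod_{B\in\pi}\Big((-1)^{|B|-1}(|B|-1)!\sum_i\prod_{p\in B}\ell_{ip}\Big).$$

A block of size at least three contributes an even factorial. By (3), a singleton contributes zero and a pair $\{p,p'\}$ contributes $\omega(v_p,v_{p'})$. Only perfect matchings remain, and their sum is a Pfaffian. Since $R_b=0$, we conclude that
$$[\tau^b]\ R(\tau y)\,\operatorname{Pf}\big(\omega(v_p,v_{p'})\big)_{p,p'\le2h}=0. \tag{5}$$

*Step 2: removing the forms in turn.* Let $0\le a\le J-2$, and suppose that $\Omega_0,\dots,\Omega_{a-1}$ vanish on $V_a\le V_0$. The number $h=b/2^{a+1}$ is a positive integer. For vectors in $V_a$, the entries of the Pfaffian in (5) are divisible by $\tau^{2^{a+1}}$. So (5) reads $\operatorname{Pf}\big(\Omega_a(v_p,v_{p'})\big)=0$.

The alternating form $\Omega_a$ therefore has rank at most $2h-2$ on $V_a$. It vanishes on a subspace $V_{a+1}$ of codimension at most $b/2^{a+1}-1$ in $V_a$. If it already vanishes on $V_a$, take $V_{a+1}=V_a$. Set $V=V_{J-1}$.

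*Step 3: the codimension.* A polynomial function of degree less than $d$ sums to zero over $W_S\cong\mathbb F_2^d$. Each map $u\mapsto(u\cdot y)^{2^i}$ is $\mathbb F_2$-linear. So the summands of $\Lambda_a$ and $\Omega_a$ have degree at most $a+1$ and $a+2$, respectively, as functions of $u$, and they vanish at $u=0$. Hence $\Lambda_a=0$ for $a<d-1$, and $\Omega_a=0$ for $a<d-2$.

Put $\beta=b/D\le k-1$ and $\gamma=b/Q=\beta/2^{j-1}$, both positive integers. Then
$$\operatorname{codim}V\le\big(1+\lfloor\log\beta\rfloor\big)+\sum_{i=0}^{j-1}\Big(\frac{\beta}{2^i}-1\Big)=2\beta-\gamma+\lfloor\log\gamma\rfloor\le2k-3. \qquad∎$$

Let $\mathbb F=\mathbb F_2(x_1,\dots,x_n)$ and $\mathcal O=\mathbb F[[z]]$. For a matrix $A$ over $\mathcal O$, let $\operatorname{rk}_e A$ be the number of diagonal entries of its Smith form that are not divisible by $z^e$. Equivalently, it is the least rank of a matrix congruent to $A$ modulo $z^e$. This quantity is invariant under invertible row and column operations over $\mathcal O$, is additive on block diagonal matrices, and does not increase on passing to a submatrix.

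Put $\xi_i=u_i\cdot x\in\mathbb F^\times$, and define
$$G=\sum_{i=1}^M\frac{z\,u_iu_i^{\mathsf T}}{1+z\xi_i^2},\qquad \Gamma=\sum_{i=1}^M\frac{u_iu_i^{\mathsf T}}{\xi_i^2}.$$
Thus $\Gamma$ is the value of $G$ at $z=\infty$.

**Lemma 7.** $\operatorname{rk}_QG\le4k-6$.

*Proof.* Let $\sigma^2=z$. Apply Lemma 6 over $\mathbb F((\sigma))$ at the point with coordinates $y_p=x_p+\sigma x_p^2$. Then $\sigma\,u_i\cdot y=\sigma\xi_i+(\sigma\xi_i)^2$, so $\Theta(\sigma\,u_i\cdot y)=\sigma\xi_i$. Setting $\tau=\sigma$ in (3) gives
$$G=\sum_{a\ge0}z^{2^a}\Omega_a .$$
Each $\Omega_a$ has entries in $\mathbb F[z]$, because only even powers of $u_i\cdot y$ occur in it. Thus $G\equiv\sum_{a\le J-2}z^{2^a}\Omega_a\pmod{z^Q}$. The form on the right vanishes on $V\times V$, so its rank is at most $2\operatorname{codim}V\le4k-6$. ∎

The next proof restricts repeatedly to linear hyperplanes, as in [1, Lemma 3.2], while keeping track of parity.

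**Lemma 8.** $\operatorname{rank}\Gamma\ge\nu-k+2$.

*Proof.* Put $p=d-1+\lceil\log k\rceil$, so that $1\le p\le n$ and $T\le2^p$. Call $w:\mathbb F_2^h\setminus\{0\}\to\mathbb Z$ *admissible* if $\sum_{u:\,u\cdot v=1}w(u)\ge T$ for all $v\ne0$. Write
$$|w|=\sum_uw(u),\qquad\Gamma_w=\sum_u w(u)\frac{uu^{\mathsf T}}{(u\cdot x)^2}.$$
We claim that for $h\ge p$ every admissible $w$ satisfies
$$\operatorname{rank}\Gamma_w\ge2(h-p)-(|w|-2T+2). \tag{6}$$

For $h=p$, summing the admissibility conditions gives $2^{p-1}|w|\ge(2^p-1)T$. Hence $|w|\ge2T-2$, and (6) is trivial.

For $h>p$, choose $u$ with $w(u)\ge1$, and change coordinates so that $u\cdot x=x_h$. Restrict all forms to $x_h=0$, discarding $u$ and adding the weights of forms that become equal. This gives an admissible $w'$ in dimension $h-1$ with $|w'|=|w|-w(u)$.

Apart from the term $w(u)/x_h^2$ in position $(h,h)$, the entries of $\Gamma_w$ have no pole along $x_h=0$. Its upper left $(h-1)\times(h-1)$ block specialises there to $\Gamma_{w'}$. So a largest nonzero minor of $\Gamma_{w'}$ lifts to a nonzero minor of $\Gamma_w$. If $w(u)$ is odd, adjoining row and column $h$ gives a minor with a double pole along $x_h=0$, which is also nonzero. If $w(u)$ is even, then $w(u)\ge2$. In both cases
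$$\operatorname{rank}\Gamma_w+|w|\ge\operatorname{rank}\Gamma_{w'}+|w'|+2,$$
and (6) follows by induction.

Now let $w(u)$ be the number of our hyperplanes with equation $u\cdot x=1$ minus the number with equation $u\cdot x=0$. A point $v$ is covered $K-T+\sum_{u\cdot v=1}w(u)$ times, so $w$ is admissible. Moreover $\Gamma_w=\Gamma$, and (2) gives $|w|-2T+2=M-2K+2\le n-J$. Therefore
$$\operatorname{rank}\Gamma\ge n-2p+J=\nu+1+j-2\lceil\log k\rceil\ge\nu-k+2,$$
using $2\lceil\log k\rceil\le k+1$. ∎

## 5. Comparing the ranks

Put $r=\operatorname{rank}\Gamma$. Since $\Gamma$ is symmetric, it has an invertible principal submatrix $\Gamma_I$ with $|I|=r$. Let $G_I$ be the corresponding submatrix of $G$. Lemmas 7 and 8 give
$$r\ge\nu-k+2,\qquad\operatorname{rk}_QG_I\le4k-6. \tag{7}$$

### The upper bound in Theorem 2

We may assume $\delta\ge2$ and take $j=\delta$. By the Cauchy–Binet formula,
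$$\det G_I\cdot\prod_{i=1}^M(1+z\xi_i^2)$$
is a polynomial in $z$ of degree at most $M$. Its coefficient of $z^M$ is $\det\Gamma_I\prod_i\xi_i^2\ne0$. By (7) and the Smith form, it vanishes at $z=0$ to order at least $Q(r-4k+6)$.

For $\nu\ge10k$ we have $r-4k+6\ge\nu-5k\ge\nu/2$. Hence
$$2^{d+j-2}\cdot\frac\nu2\le M<2^d(\nu+2^dk),$$
that is, $2^{j-3}<1+2^dk/\nu$. Together with (C), this gives $\delta\le\lambda+3$. ∎

For $j=2$ this degree count loses a factor of order $2^d$. To avoid the loss, we use the fact that a Moore determinant involves very few powers of each variable.

**Lemma 9.** *Let $Y_0,\dots,Y_h$ be square matrices over $\mathbb F$. Let $e\ge0$, with $e\ge2^h$ if $h\ge1$, and put*
$$Y=z^eY_0+\sum_{i=1}^hz^{e-2^i}Y_i.$$
*Then $\operatorname{rank}Y_0\le3\operatorname{rk}_{e+1}Y$.*

*Proof.* We use induction on $h$, the case $h=0$ being clear. For $h\ge1$, divide by a power of $z$ to assume $e=2^h$. After constant row and column operations, $Y_h=\operatorname{diag}(\mathrm{Id}_p,0)$ for some $p$. Write correspondingly
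$$Y=\begin{pmatrix}A&B\\C&H\end{pmatrix}.$$
The block $A$ is invertible over $\mathcal O$, and $B$ and $C$ are divisible by $z^{e/2}$. So $CA^{-1}B\equiv z^eX\pmod{z^{e+1}}$ for a constant matrix $X$ of rank at most $p$. Taking the Schur complement,
$$\operatorname{rk}_{e+1}Y=p+\operatorname{rk}_{e+1}(H-z^eX).$$

The matrix $H-z^eX$ has the form in the lemma with $h-1$ in place of $h$. Its coefficient of $z^e$ is obtained from $Y_0$ by deleting $p$ rows and $p$ columns and subtracting $X$. That coefficient has rank at least $\operatorname{rank}Y_0-3p$, and induction completes the proof. ∎

### Proof of Theorem 1(2)

Suppose that (1) fails. Take $j=2$, so that $Q=2^d$ and $m\le\nu+2^dk-3$.

*Step 1: each subspace contributes rank one to $G+\Gamma$.* Fix a member $S$ of the cover and a basis $w_1,\dots,w_d$ of $W_S$. Let $\Pi$ be the Moore determinant of $w_1\cdot x,\dots,w_d\cdot x$ and a new variable $\zeta$. Then
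$$\Pi=\prod_{u\in W_S\setminus\{0\}}(u\cdot x)\prod_{u\in W_S}(\zeta+u\cdot x)=\sum_{i=0}^d\Delta_{S,i}(x)\,\zeta^{2^i}.$$
Expanding the determinant along the column of $\zeta$ shows that $\Delta_{S,0}=\Delta_{S,d}^2\ne0$. In particular $\nabla\Delta_{S,0}=0$, where $\nabla$ is the gradient in $x$.

The first row of the Moore matrix is linear, and all its other entries are squares. So all second partial derivatives of $\Pi$ vanish. Differentiating $\nabla\Pi/\Pi$ and using the product formula, we get
$$\frac{(\nabla\Pi)(\nabla\Pi)^{\mathsf T}}{\Pi^2}=\sum_{u\in W_S\setminus\{0\}}\left(\frac{uu^{\mathsf T}}{(u\cdot x)^2}+\frac{uu^{\mathsf T}}{\zeta^2+(u\cdot x)^2}\right).$$

Set $\zeta^2=1/z$ and sum over the $m$ members $S$. This gives
$$\Gamma+G=\sum_S\frac{N_SN_S^{\mathsf T}}{E_S}, \tag{8}$$
where
$$N_S=\sum_{i=1}^d z^{Q/2-2^{i-1}}\,\nabla\Delta_{S,i},\qquad E_S=\sum_{i=0}^dz^{Q-2^i}\Delta_{S,i}^2 .$$
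Let $E=\operatorname{diag}(E_S)$. It is invertible over $\mathcal O$, because $E_S$ has constant term $\Delta_{S,d}^2\neq0$. Let $N$ be the $m\times r$ matrix whose rows are the vectors $N_S$ restricted to $I$. By (8), $G_I=\Gamma_I+N^{\mathsf T}E^{-1}N$.

*Step 2: the other Schur complement.* The matrix
$$\begin{pmatrix}E&N\\N^{\mathsf T}&\Gamma_I\end{pmatrix}$$
is equivalent over $\mathcal O$ both to $\operatorname{diag}(E,G_I)$ and to $\operatorname{diag}(Z,\Gamma_I)$, where $Z=E+N\Gamma_I^{-1}N^{\mathsf T}$. By (7),
$$\rho:=\operatorname{rk}_QZ=m-r+\operatorname{rk}_QG_I\le m-r+4k-6. \tag{9}$$

*Step 3: differentiation in $z$.* By the Smith form, $Z\equiv U_1U_2\pmod{z^Q}$, where $U_1$ and $U_2$ are matrices over $\mathcal O$ of sizes $m\times\rho$ and $\rho\times m$. Hence $Z'\equiv U_1'U_2+U_1U_2'\pmod{z^{Q-1}}$, and so $\operatorname{rk}_{Q-1}Z'\le2\rho$.

Only the odd powers of $z$ in $Z$ contribute to $Z'$. In $E$, the only odd exponent is $Q-1$. Since $\Gamma_I$ does not involve $z$, the exponents in $N\Gamma_I^{-1}N^{\mathsf T}$ have the form $Q-2^i-2^{i'}$ with $0\le i,i'\le d-1$. The odd ones are $Q-1-2^i$ with $1\le i\le d-1$. Therefore
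$$Z'=z^{Q-2}\operatorname{diag}\big(\Delta_{S,0}^2\big)+\sum_{i=1}^{d-1}z^{Q-2-2^i}Y_i$$
for some matrices $Y_i$ over $\mathbb F$. The diagonal matrix here has rank $m$. Lemma 9, with $e=Q-2$ and $h=d-1$, gives $m\le6\rho$.

Combining this with (7) and (9),
$$6(\nu-k+2)\le6r\le5m+24k-36\le5(\nu+2^dk-3)+24k-36.$$
Thus $\nu\le5(2^d+6)k-63$, contrary to the hypothesis. ∎

## 6. Constructions

### Proof of Theorem 3

The construction generalises [1, Proposition 4.1], which treats $d=1$, $j=2$ and $n=k$.

Let $A=\mathbb F_2^{d+j-2}$, and let $B$ be the space of even-weight vectors in $\mathbb F_2^g$. Then $A\times B$ has dimension $n$. Call a function on $A$ *tileable* if it is a sum of indicator functions of affine subspaces of dimension $j-2$, with repetitions allowed. The indicator of any affine subspace of dimension at least $j-2$ is tileable. If $L\le A$ has dimension $j-1$, then so are
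$$2^{j-2}\mathbf 1_{L\setminus\{0\}}\qquad\text{and}\qquad\chi_L=(2^{j-2}-1)\mathbf 1_L+2^{j-2}\mathbf 1_{\{0\}} . \tag{10}$$
Indeed, they are the sums over the affine hyperplanes of $L$ that miss $0$ and that contain $0$, respectively.

Suppose that $L_1,\dots,L_g\le A$ have dimension $j-1$ and that
$$\psi=k\mathbf 1_A-2^j\mathbf 1_{\{0\}}-2^{j-2}\sum_{i=1}^g\mathbf 1_{L_i\setminus\{0\}}$$
is tileable. Take the following affine subspaces of $A\times B$, all of codimension $d$:

* $F\times B$, for each member $F$ of a tiling of $\psi$;
* $\{(a,v):a\in L_i,\ v_i=1+\mu(a)\}$, for each $i$ and each of the $2^{j-1}$ linear forms $\mu$ on $L_i$.

A point $(a,v)$ with $a\ne0$ is covered $\psi(a)+2^{j-2}|\{i:a\in L_i\}|=k$ times. A point $(0,v)$ is covered $k-2^j+2^{j-1}\operatorname{wt}(v)$ times. This is at least $k$ for $v\ne0$ and less than $k$ for $v=0$. So we have a $(k,d)$-cover.

Its size is $2^d$ times the average covering multiplicity. The average weight in $B$ is $g/2$, so the size is
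$$2^d\left(k+\frac{2^{j-2}g-2^j}{2^{d+j-2}}\right)=2^dk+g-4=\nu+2^dk-1-j .$$
Hence $\delta\ge j$. It remains to choose the $L_i$.

**(a)** For $j=2$, every nonnegative integer-valued function is tileable. Use each of the $2^d-1$ lines of $A$ at most $k$ times.

**(b)** Write $A=P\times\mathbb F_{2^{d-1}}$, where $P$ is a $(j-1)$-dimensional $\mathbb F_2$-subspace of $\mathbb F_{2^{d-1}}$. Put $A_0=\{0\}\times\mathbb F_{2^{d-1}}$. The nonzero elements of the $2^{d-1}$ subspaces $\{(p,\alpha p):p\in P\}$, for $\alpha\in\mathbb F_{2^{d-1}}$, partition $A\setminus A_0$.

Use each of these subspaces at most $c=\lfloor k/2^{j-2}\rfloor$ times. If each is used exactly $c$ times, then for any $(j-1)$-dimensional $L\le A_0$,
$$\psi=(k-2^{j-2}c)\mathbf 1_{A\setminus A_0}+(k-2^j)\mathbf 1_{A_0}+2^j\mathbf 1_{A_0\setminus L}+2^j\mathbf 1_{L\setminus\{0\}},$$
and each term is tileable. Using fewer subspaces only adds functions of the first type in (10).

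**(c)** Take all $L_i$ equal to a single $L$. Then
$$\psi=k\mathbf 1_{A\setminus L}+(g-4)\chi_L+\big(k-2^j-(g-4)(2^{j-1}-1)\big)\mathbf 1_L ,$$
which is tileable.

Finally, if $k<2^{j+1}$ and $g\ge4$, then $j=\lfloor\log k\rfloor$ and $\nu\ge j+1$. So (C) gives $\delta\le j$. ∎

### Completion of Theorems 1 and 2

For $k\ge4$, Theorem 3(a) with $g=\nu+1$ gives $\delta\ge2$ whenever $1\le\nu<(2^d-1)k$. This completes the proof of Theorem 1.

For Theorem 2 it remains to show $\delta\ge\lambda$. By (A) we may assume $j:=\lambda\ge2$. Then $k\ge2^j$, and $2^j\le1+2^dk/\nu\le1+2^d/10$, so $j\le d$. Also
$$\nu\le\frac{2^dk}{2^j-1}\le\frac43\,2^{d-j}k.$$
Since $\nu\ge10k$ and $k/2^{j-2}\ge4$,
$$2\le g=\nu-j+3\le\frac65\,\nu\le2^{d-1}\cdot\frac45\cdot\frac{k}{2^{j-2}}\le2^{d-1}\left\lfloor\frac k{2^{j-2}}\right\rfloor .$$
So Theorem 3(b) applies. ∎

### Proof of Proposition 4

We extend the Golay cover of [1, §4.3] by one dimension. The extended binary Golay code is a self-dual $[24,12,8]$ code. Its coordinates are linear forms $g_1,\dots,g_{24}$ on $\mathbb F_2^{12}$. At least eight of them equal $1$ at each nonzero point, and any three are linearly independent.

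Put $U=\langle g_1,g_2,g_3\rangle$. In $\mathbb F_2^{12}\times\mathbb F_2$, with coordinates $(x,t)$, take:

* the 21 hyperplanes $g_i(x)=1$, for $4\le i\le24$;
* the 8 hyperplanes $t+u(x)=1$, for $u\in U$;
* the 4 hyperplanes $u(x)=0$, for $u\in U\setminus\{0,g_1,g_2,g_3\}$.

Suppose that exactly $p$ of $g_1(x),g_2(x),g_3(x)$ equal $1$. If $p\ge1$, then exactly four forms of $U$ equal $1$ at $x$. The three families then cover $(x,t)$ at least $8-p$, exactly $4$, and exactly $p$ times, respectively.

If $p=0$, the third family covers $(x,t)$ four times. The first family adds at least eight when $x\ne0$, and the second adds eight when $t=1$.

So every nonzero point is covered at least 12 times, and the origin is covered four times. Hence $f(13,12,1)\le33$, whereas (1) would give $34$. ∎
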